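\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA*}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\V}{\mathsf V}
\newcommand{\PP}{\mathbf P}
\newcommand{\Ht}{\mathbf H^2}
\newcommand{\soto}{\mathsf{SO}(2,1)^0}
\newcommand{\PSL}{\mathsf{PSL}(2,\R)}
\newcommand{\HH}{\mathsf H^1(\Gamma_0,\V)}
\newcommand{\CH}{\mathcal H}
\newcommand{\CP}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\e}{\mathsf e}
\newcommand{\n}{\mathsf n}
\newcommand{\vo}[1]{\mathsf x^0_{#1}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title[Slopes and the three-holed sphere]
{Slopes of vector fields and affine deformations of a three-holed sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Margulis spacetime, crooked plane, Margulis invariant, proper action}

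\begin{abstract}
Charette, Drumm and Goldman proved that an affine deformation of a
hyperbolic three-holed sphere is proper exactly when its three boundary
Margulis invariants share a sign. It then has a crooked fundamental
domain, and its quotient is an open handlebody of genus two. We give a
short, self-contained proof. Minkowski space is regarded as the space of
quadratic vector fields on the projective line, and crooked half-spaces
are described by the sign of a derivative. The openness of one cone then
shows both that the crooked planes are disjoint and that the polyhedron
they bound tiles space. The construction does not distinguish cusps from
funnels.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A {\em Margulis spacetime\/} is a quotient
\[
M=\E/\Gamma
\]
of three-dimensional Minkowski space by a nonabelian free group of
isometries acting properly. Margulis~\cite{Ma1,Ma2} constructed the first
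examples. By Fried--Goldman~\cite{FG}, taking linear parts maps $\Gamma$
isomorphically onto a discrete group $\Gamma_0$, and so attaches to $M$ a
hyperbolic surface $\Sigma=\Ht/\Gamma_0$. This paper gives a short proof
of the classification, due to Charette, Drumm and Goldman~\cite{CDG}, of
those $M$ for which $\Sigma$ is a three-holed sphere. As in \cite{CDG},
linear parts lie in $\soto$.

Choose an origin to identify $\E$ with its vector space $\V$ of
translations. An {\em affine deformation\/} of $\Gamma_0$ is an action
\[
\rho(g)q=gq+u(g),\qquad\text{where } u(gh)=u(g)+gu(h).
\]
Up to conjugation by translations, it is determined by the class
$[u]\in\HH$. Each $g\neq1$ has a {\em Margulis invariant\/}
$\alpha(g)\in\R$, which is linear in $[u]$. When $\Sigma$ is a
three-holed sphere, let $g_1,g_2,g_3$ be loops around its ends and put
$\mu_i=\alpha(g_i)$.

\begin{thmA*}[Charette--Drumm--Goldman]
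Let $\Sigma=\Ht/\Gamma_0$ be a three-holed sphere, each end being a cusp
or a funnel. Then
\[
\mu=(\mu_1,\mu_2,\mu_3):\HH\longrightarrow\R^3
\]
is an isomorphism. A class $[u]$ defines a proper action if and only if
$\mu_1,\mu_2,\mu_3$ are all positive or all negative. In that case
$\Gamma=\rho(\Gamma_0)$ has a fundamental domain bounded by four disjoint
crooked planes, and $\E/\Gamma$ is homeomorphic to an open handlebody of
genus two.
\end{thmA*}

The case without cusps was first proved by Jones~\cite{Jones}. The proof
in \cite{CDG} uses the two disjointness criteria of
Drumm--Goldman~\cite{DG}, a perturbation which separates crooked planes
that touch, and a matrix computation of $\mu$. Its hardest ingredient is
Drumm's theorem~\cite{Dr1,Dr2} that the translates of a crooked
polyhedron fill $\E$, which is needed in an extended form where sides
are asymptotic to hyperbolic axes. The proof of Drumm's theorem
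(see~\cite{CG}) slices the polyhedra by a spacelike plane, bounds the
compression of Euclidean balls, and divides into cases according to the
hyperbolicity of long words.

Later work is much more general. Danciger, Gu\'eritaud and
Kassel~\cite{DGK2} classify the proper deformations of every convex
cocompact surface, using the arc complex and the properness criterion
of~\cite{GLM}. An extension to cusps has been announced
(see~\cite{Choi}), and tameness in the presence of cusps is proved
in~\cite{ChDG}.

Our proof uses none of these results. View $\V$ as the space of quadratic
vector fields on the projective line. A field lies outside the crooked
half-space of an arc $I$ exactly when its derivative is positive on $I$
in some affine chart (Lemma~\ref{lem:slope}). The differences between
vertices of adjacent walls lie in an {\em open\/} cone on which the
relevant derivatives have a fixed sign (Lemma~\ref{lem:open}). Openness
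makes the walls disjoint. It also forces the derivative to change by a
definite amount at each wall, so a bounded set lies beyond only finitely
many walls. This is the whole tiling argument. It remains to evaluate
$\mu$ on four null vectors. We also prove the necessity of the sign
condition and the statement about handlebodies. Apart from elementary
hyperbolic geometry and topology, the only result we quote is Alexander's
theorem on polyhedral spheres.

Several ideas are borrowed. Ideal polygons with vertices at fixed points
of boundary elements, with null vectors at these vertices as parameters,
come from \cite{CDG}; crooked ideal quadrilaterals appear in
\cite{CDG2}. The role of the stem quadrant and the statement of
Lemma~\ref{lem:open}(1) are due to \cite{DG,BCDG}. Describing crooked
half-spaces by Killing fields, and adding positive contributions along a
geodesic as it crosses a system of arcs, are ideas of \cite{DGK1,DGK2}.
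In that language our cocycles are infinitesimal versions of Thurston's
strip deformations, along two arcs which enter the cusps or spiral to
the boundary. Burelle and \v Zager Korenjak~\cite{BZ} build crooked
tilings from such cocycles in all dimensions $4n-1$, using the
description of crooked half-spaces by sign changes in~\cite{BT}. They
assume that there are no cusps and that the arcs have no common
endpoints. The Appendix reproves results of Margulis and of
Charette--Drumm~\cite{CD}, and its last step is Margulis's argument. What
we have not found elsewhere is Lemma~\ref{lem:slope}(1), and the
derivation of the tiling from it and from openness.

\section{Lorentzian geometry on the projective line}\label{sec:lorentz}

Orient $\PP=\R\cup\{\infty\}$ by increasing $z$. Let $\V$ be the space of
vector fields $q\,\partial_z$ on $\PP$ with
\[
q=a+bz+cz^2 .
\]
The group $\PSL$ acts on $\V$ by push-forward and preserves the
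Lorentzian inner product with $q\cdot q=b^2-4ac$. This identifies $\PSL$
with $\soto$, and $\PP$ with the ideal boundary of $\Ht$. A {\em chart\/}
is a coordinate obtained from $z$ by an element of $\PSL$. For instance,
\begin{equation}\label{eq:charts}
\begin{aligned}
z\mapsto\lambda z \quad&\text{acts by}\quad
(a,b,c)\mapsto(\lambda a,\,b,\,c/\lambda),\\
z\mapsto-1/z \quad&\text{acts by}\quad (a,b,c)\mapsto(c,\,-b,\,a).
\end{aligned}
\end{equation}

Define null vectors $\n_\xi=(z-\xi)^2$ and $\n_\infty=1$. Then $g\n_\xi$
is a positive multiple of $\n_{g\xi}$, and
\begin{equation}\label{eq:null}
q\cdot\n_\xi=-2q(\xi),\qquad q\cdot\n_\infty=-2c .
\end{equation}
Thus $q\cdot\n_\xi$ is negative, zero or positive according as $q$ points
forward, vanishes or points backward at $\xi$.

For distinct $\xi,\eta\in\PP$, let $\e(\xi,\eta)$ be the field which
vanishes at both points and has derivative $1$ at $\xi$. Its flow runs
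from $\xi$ to $\eta$. It is a unit spacelike vector, depends continuously
and equivariantly on $(\xi,\eta)$, and satisfies
$\e(\eta,\xi)=-\e(\xi,\eta)$. For finite $\xi,\eta$ it equals
$(z-\xi)(z-\eta)/(\xi-\eta)$, so
\begin{equation}\label{eq:pairing}
q\cdot\e(\xi,\eta)=\frac{2a+b(\xi+\eta)+2c\,\xi\eta}{\eta-\xi}.
\end{equation}
We use this formula at $\infty$ by continuity. In particular
$q\cdot\e(\infty,\eta)=-q'(\eta)$.

A hyperbolic or parabolic element $g$ is the time-one map of a unique
field in $\V$. This field spans the line in $\V$ fixed by $g$, and its
zeros are the fixed points of $g$ in $\PP$. If $g$ is parabolic, call
this field $\vo g$. If $g$ is hyperbolic, with repelling point $g^-$ and
attracting point $g^+$, let $\vo g$ be its positive multiple
$\e(g^-,g^+)$. The {\em Margulis invariant\/} is
\[
\alpha(g)=u(g)\cdot\vo g .
\]
This agrees with \cite{CDG} when $(1,z,z^2)$ is a positively oriented
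basis. Reversing the orientation changes all the signs, and renormalizing
$\vo g$ at a cusp multiplies $\alpha(g)$ by a positive constant. Neither
affects Theorem~A. The invariant vanishes on coboundaries, and it is
unchanged when $g$ is conjugated in $\Gamma_0$ or inverted.

\begin{lemma}[Margulis, Charette--Drumm]\label{lem:opposite}
For a proper affine deformation of a nonelementary torsion-free Fuchsian
group, the numbers $\alpha(g)$, $g\neq1$, are all positive or all
negative.
\end{lemma}

\noindent The Appendix contains a proof.

\section{The three-holed sphere and an ideal quadrilateral}\label{sec:pants}

An {\em arc\/} is a closed interval $I=[\xi,\eta]\subset\PP$ running
forward from $\xi$ to $\eta\neq\xi$. The opposite arc is
$I^*=[\eta,\xi]$.

Let $\Sigma$ be a three-holed sphere. Cut off its funnels along closed
geodesics and its cusps along small horocycles. Join the third boundary
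circle to each of the other two by disjoint simple paths. Cutting along
these paths leaves an octagon, which we lift to $\Ht$. Its two side
pairings freely generate $\Gamma_0$. Directing them suitably, we call
them $g_1,g_2$, so that the four unpaired sides lie on boundary curves
whose stabilizers are generated, in positive cyclic order, by
\[
g_1,\qquad g_1g_2,\qquad g_2,\qquad g_2g_1 .
\]
The ends of $\Sigma$ correspond to $g_1$, $g_2$ and
$g_3=(g_1g_2)^{-1}$.

Choose fixed points $x_1,y,x_2\in\PP$ of the first three elements in the
list. Then $y'=g_2y$ is fixed by the fourth, and $g_1y'=y$. The
half-planes or horodiscs beyond the four boundary curves have disjoint
closures, which contain these points. Hence $x_1,y,x_2,y'$ are distinct
and in positive cyclic order. The arcs
\begin{equation}\label{eq:arcs}
\begin{aligned}
I_{g_1}&=[x_1,y], &\qquad I_{g_2^{-1}}&=[y,x_2],\\
I_{g_2}&=[x_2,y'], & I_{g_1^{-1}}&=[y',x_1]
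\end{aligned}
\end{equation}
therefore have disjoint interiors, and $s(I_{s^{-1}}^*)=I_s$ for
$s=g_1^{\pm1},g_2^{\pm1}$.

\begin{lemma}\label{lem:signs}
The field $\vo{g_1}$ points backward at $y$, and $\vo{g_2}$ points
backward at $y'$. The field $\vo{g_1g_2}$ points forward at $x_1$ and at
$g_1x_2$.
\end{lemma}

\begin{proof}
If $g$ moves $\xi$, the trajectory of $\vo g$ from $\xi$ to $g\xi$ avoids
the fixed points of $g$. So $g_1$ carries $y'$ to $y$ avoiding $x_1$, and
$g_2$ carries $y$ to $y'$ avoiding $x_2$. Both motions are backward. The
element $g_1g_2$ carries $x_2$ to $g_1x_2$ avoiding $y$. Since $g_1x_2$
is interior to $g_1[x_1,y']=[x_1,y]$, this motion is forward and passes
through $x_1$.
\end{proof}

\section{Crooked half-spaces and slopes}\label{sec:crooked}

Given an arc $I$, choose a chart in which $I=[0,\infty]$, and define
\begin{align*}
\CH(I)&=\{a\ge0,\ b\le0\}\ \cup\ \{b\ge0,\ c\le0\},\\
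\Q(I)&=\{a>0,\ b=0,\ c<0\}.
\end{align*}
By \eqref{eq:charts} these sets do not depend on the chart, so they are
equivariant in $I$. Also by \eqref{eq:charts},
\begin{equation}\label{eq:opp}
\CH(I^*)=\V\setminus\Int\CH(I),\qquad \Q(I^*)=-\Q(I).
\end{equation}
The boundary of $\CH(I)$ consists of the {\em stem\/} $\{b=0,\ ac\ge0\}$
and the two null half-planes $\{a=0,\ b\le0\}$ and $\{c=0,\ b\ge0\}$,
called {\em wings}. This is Drumm's {\em crooked plane}. It is the cone
over a simple closed polygon. A translate $p+\CH(I)$ is a {\em crooked
half-space\/} with {\em vertex\/} $p$. The images of crooked planes under
$q\mapsto-q$ are the {\em negatively extended\/} crooked planes, which
serve when the Margulis invariants are negative. The set $\Q(I)$ is the
open {\em stem quadrant}:
\begin{equation}\label{eq:quadrant}
\Q([\xi,\eta])=\{A\,\n_\eta-B\,\n_\xi\mid A,B>0\}.
\end{equation}

\begin{lemma}\label{lem:slope}
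Let $I$ be an arc.
\begin{enumerate}
\item A field $q$ lies in $\CH(I)$ if and only if for every
$\xi\notin I$ there is $\eta\in I$ with $q\cdot\e(\xi,\eta)\ge0$.
\item If $q\in\Q(I)$, then $q\cdot\e(\xi,\eta)>0$ for all $\xi\notin I$
and $\eta\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $I=[0,\infty]$ and $\xi=-t$ with $t>0$. By \eqref{eq:pairing},
\[
q\cdot\e(-t,\eta)=\frac{(2a-bt)+\eta\,(b-2ct)}{t+\eta}.
\]
This gives (2). The condition in (1) says that for every $t>0$,
\[
2a\ge bt\quad\text{or}\quad b\ge2ct .
\]
If $b>0$, this is equivalent to $c\le0$, as one sees by taking $t$ large.
If $b<0$, it is equivalent to $a\ge0$, as one sees by taking $t$ small.
If $b=0$, it says that $a\ge0$ or $c\le0$. These three cases describe
$\CH(I)$.
\end{proof}

\noindent Two inclusions follow at once:
\begin{equation}\label{eq:monotone}
\CH(J)\subset\CH(I)\ \text{ if }J\subset I,\qquad
\CH(I)+\Q(I)\subset\CH(I).
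\end{equation}

\section{Nesting of crooked half-spaces}

The next lemma gives disjointness and the tiling estimate together. The
two arcs may share an endpoint.

\begin{lemma}\label{lem:open}
Let $J\subsetneq I$ be arcs, and let $w\in\Q(I)+\Q(J)$. Then:
\begin{enumerate}
\item $w+\CH(J)\subset\Int\CH(I)$;
\item there is $\epsilon>0$ such that $w\cdot\e(\xi,\eta)\ge\epsilon$
for all $\xi\notin I$ and $\eta\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The arcs $I,J$ have at least three endpoints between them, and the
corresponding null vectors span $\V$. By \eqref{eq:quadrant}, the two
quadrants are open subsets of two distinct planes. Hence
$U=\Q(I)+\Q(J)$ is open in $\V$.

By \eqref{eq:monotone}, the open set $U+\CH(J)$ lies in $\CH(I)$, and so
in its interior. This proves (1).

Fix a norm on $\V$, and a ball in $U$ with center $w$ and radius
$\delta$. Unit spacelike vectors form a closed set avoiding $0$, so the
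functionals $q\mapsto q\cdot\e(\xi,\eta)$ all have norm at least some
$\kappa>0$. For $\xi\notin I$ and $\eta\in J$, this functional is
positive on $U$ by Lemma~\ref{lem:slope}(2). Its value at the center of
the ball is therefore at least $\delta\kappa$.
\end{proof}

\section{Crooked tilings}

Let $\Gamma_0\subset\PSL$ be freely generated by $g_1,\dots,g_r$, where
$r\ge2$, and put $S=\{g_1^{\pm1},\dots,g_r^{\pm1}\}$. Suppose given arcs
$I_s$, for $s\in S$, with disjoint interiors and with
$s(I_{s^{-1}}^*)=I_s$.

\begin{thm}\label{thm:tiling}
Let $u$ be a cocycle with $u(g_i)\in\Q(I_{g_i})$ for $i=1,\dots,r$. Put
\[
p_s=\tfrac12u(s),\qquad \CH_s=p_s+\CH(I_s),\qquad
\Delta=\E\setminus\bigcup_{s\in S}\Int\CH_s .
\]
Then the $\CH_s$ are pairwise disjoint, and the action $\rho$ is proper
and free with fundamental domain $\Delta$. More precisely, the tiles
$\rho(g)\Delta$ form a locally finite cover of $\E$. For $g\ne1$, the tile
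$\rho(g)\Delta$ meets $\Delta$ only if $g\in S$, and then along the
crooked plane $\partial\CH_g$.
\end{thm}

\begin{proof}
Since $u(s^{-1})=-s^{-1}u(s)$, we have $\rho(s)p_{s^{-1}}=p_s$. By
\eqref{eq:opp} we also have $p_s\in\Q(I_s)$ for every $s\in S$, and
\begin{equation}\label{eq:pair}
\rho(s)\big(\E\setminus\Int\CH_{s^{-1}}\big)=\CH_s .
\end{equation}
For $t\neq s$ we have $I_t\subsetneq I_s^*$ and
$p_t-p_s\in\Q(I_s^*)+\Q(I_t)$. Lemma~\ref{lem:open} shows that $\CH_t$ is
disjoint from $\CH_s$, and that
\begin{equation}\label{eq:step}
(p_t-p_s)\cdot\e(\xi,\eta)\ge\epsilon
\qquad(\xi\notin I_s^*,\ \eta\in I_t).
\end{equation}
As $S$ is finite, one $\epsilon>0$ serves for all pairs.

For a reduced word $g=s_1\cdots s_k$ with $k\geq1$, let $I_g$, $p_g$ and
$\CH_g$ be the images of $I_{s_k}$, $p_{s_k}$ and $\CH_{s_k}$ under
$s_1\cdots s_{k-1}$, acting through $\rho$ on the last two. Thus
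$\CH_g=p_g+\CH(I_g)$. With $s=s_k^{-1}$ we also have
\[
I_g=gI_s^*,\qquad p_g=\rho(g)p_s,\qquad
\CH_g=\rho(g)(\E\setminus\Int\CH_s).
\]
Let $t\in S\setminus\{s\}$, so that $gt$ is reduced. Applying $g$ to the
conclusions of the first paragraph gives
\begin{gather}
I_{gt}\subset I_g,\qquad \CH_{gt}\subset\Int\CH_g,\qquad
\CH_g=\rho(g)\Delta\,\cup\,\bigcup_{t\neq s}\CH_{gt},\label{eq:nest}\\
(p_{gt}-p_g)\cdot\e(\xi,\eta)\ge\epsilon
\qquad(\xi\notin I_g,\ \eta\in I_{gt}).\label{eq:stepg}
\end{gather}

We claim that {\em a compact set $K$ meets only finitely many $\CH_g$.}
It suffices to consider words with a given first letter $s_1$. Fix
$\xi\notin I_{s_1}$. By compactness there is a constant $C$ with
\[
(q-p_{s_1})\cdot\e(\xi,\eta)\le C\qquad(q\in K,\ \eta\in I_{s_1}).
\]
Suppose $q\in K\cap\CH_g$, where $g=s_1\cdots s_k$. By
Lemma~\ref{lem:slope}(1), some $\eta\in I_g$ satisfies
$(q-p_g)\cdot\e(\xi,\eta)\ge0$. Adding \eqref{eq:stepg} over the initial
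subwords of $g$, we obtain
\[
C\ \ge\ (q-p_{s_1})\cdot\e(\xi,\eta)
\ \ge\ (p_g-p_{s_1})\cdot\e(\xi,\eta)\ \ge\ (k-1)\epsilon .
\]
This bounds $k$ and proves the claim.

A point outside $\Delta$ thus lies in $\CH_g$ for some longest word $g$.
By \eqref{eq:nest} it lies in $\rho(g)\Delta$. So the tiles cover $\E$,
and they are locally finite because $\rho(g)\Delta\subset\CH_g$. For
$k\ge2$ we have $\CH_g\subset\Int\CH_{s_1}$, which misses $\Delta$. For
$k=1$, \eqref{eq:pair} gives $\rho(g)\Delta\cap\Delta=\partial\CH_g$.

Finally, let $F$ be the finite set of $g$ whose tiles meet $K$. If
$\rho(g)K$ meets $K$, then $g\in FF^{-1}$. Hence the action is proper. It
is free because $\Gamma_0$ has no torsion.
\end{proof}

The proof does not require the arcs $I_g$ to shrink to points, nor the
polygon bounded by the corresponding geodesics to tile $\Ht$. This is why
cusps and funnels need no separate treatment.

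\begin{prop}\label{prop:handlebody}
In Theorem~\ref{thm:tiling}, the quotient $M=\E/\rho(\Gamma_0)$ is
homeomorphic to an open handlebody of genus $r$.
\end{prop}

\begin{proof}
Put $\CP_s=\partial\CH_s$. The manifold $M$ is obtained from $\Delta$ by
gluing $\CP_{s^{-1}}$ to $\CP_s$ by $\rho(s)$. We compress $\Delta$ into
a cube.

Choose smooth functions $\phi_s:\E\to[0,1]$ equal to $1$ on $\CH_s$ and
to $0$ on the other $\CH_t$. The vector field
\[
Y(q)=q-\sum_{s\in S}\phi_s(q)\,p_s
\]
is complete. Its flow acts on $\CH_s$ by dilations about $p_s$, and so
preserves each $\CP_s$ and $\Delta$. Let $\|\cdot\|$ be the maximum norm
in the coordinates $(a,b,c)$, and take $R>\sum\|p_s\|$. Where
$\|q\|\ge R$, the norm increases along trajectories at rate at least
$R-\sum\|p_s\|$. So trajectory and norm identify this region with
$\{\|q\|=R\}\times[R,\infty)$. Compressing $[R,\infty)$ onto $[R,2R)$
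gives a homeomorphism $f$ from $\E$ onto the interior of the cube
$B=\{\|q\|\le2R\}$, which moves each point along its own trajectory. In
particular $f(\Delta)=\Delta\cap\Int B$ and $f(\CP_s)=\CP_s\cap\Int B$.

Each $D_s=\CP_s\cap B$ is the cone from $p_s$ over a simple closed
polygon in $\partial B$, and these discs are disjoint. By Alexander's
theorem~\cite{Al}, a properly embedded polyhedral disc divides a
polyhedral $3$-ball into two polyhedral $3$-balls. Cutting off the sets
$\CH_s\cap B$ one at a time shows that $\Delta\cap B$ is a ball, with the
$D_s$ in its boundary.

The gluing map $f\rho(s)f^{-1}:\Int D_{s^{-1}}\to\Int D_s$ carries radii
to radii, since $\rho(s)$ carries rays from $p_{s^{-1}}$ to rays from
$p_s$. It therefore extends to a homeomorphism of the closed discs. Thus
$M$ is the interior of a ball with $r$ pairs of disjoint boundary discs
identified. As $M$ is orientable, this is a handlebody of genus $r$.
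\end{proof}

\section{The cone of proper affine deformations}

We return to the three-holed sphere, with the arcs \eqref{eq:arcs}.

\begin{proof}[Proof of Theorem~A]
A cocycle may be prescribed freely on $g_1,g_2$. For real numbers
$A_1,B_1,A_2,B_2$, define $u$ by
\begin{equation}\label{eq:cocycle}
u(g_1)=A_1\n_y-B_1\n_{x_1},\qquad u(g_2)=A_2\n_{y'}-B_2\n_{x_2}.
\end{equation}
Then
\[
u(g_1g_2)=\big(A_1\n_y+A_2\,g_1\n_{y'}\big)-B_1\n_{x_1}-B_2\,g_1\n_{x_2},
\]
and the term in parentheses is a multiple of $\n_y$. The fields
$\vo{g_1}$, $\vo{g_2}$, $\vo{g_1g_2}$ vanish at $x_1$, $x_2$, $y$
respectively. Since $\mu_3=\alpha(g_1g_2)$, formula \eqref{eq:null} and
Lemma~\ref{lem:signs} give
\begin{equation}\label{eq:mu}
\mu([u])=(\kappa_1A_1,\ \kappa_2A_2,\ \kappa_3B_1+\kappa_4B_2),
\end{equation}
where the constants
\[
\begin{aligned}
\kappa_1&=\n_y\cdot\vo{g_1}, &\qquad \kappa_3&=-\n_{x_1}\cdot\vo{g_1g_2},\\
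\kappa_2&=\n_{y'}\cdot\vo{g_2}, & \kappa_4&=-(g_1\n_{x_2})\cdot\vo{g_1g_2}
\end{aligned}
\]
are all positive.

In particular $\mu$ is onto. The cocycles form a space of dimension $6$.
The coboundaries form a space of dimension $3$, since no nonzero vector
is fixed by both $g_1$ and $g_2$. Hence $\mu$ is an isomorphism.

Suppose that a class has $\mu_1,\mu_2,\mu_3>0$. By \eqref{eq:mu}, it is
represented by a cocycle \eqref{eq:cocycle} with $A_1,B_1,A_2,B_2>0$. By
\eqref{eq:quadrant}, this means that $u(g_i)\in\Q(I_{g_i})$ for $i=1,2$.
Theorem~\ref{thm:tiling} and Proposition~\ref{prop:handlebody} now give
properness, the crooked fundamental domain and the handlebody of genus
two.

The map $q\mapsto-q$ conjugates the action defined by $u$ to the action
defined by $-u$. This settles the case $\mu_1,\mu_2,\mu_3<0$, with
negatively extended crooked planes. By Lemma~\ref{lem:opposite}, no other
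class is proper.
\end{proof}

For example, the level two congruence subgroup is generated by
$g_1(z)=z-2$ and $g_2(z)=z/(2z+1)$. Here
$(x_1,y,x_2,y')=(\infty,-1,0,1)$, and the three fields are $-2$, $-2z^2$
and $2(z+1)^2$. The cocycle
\[
u(g_1)=A_1(z+1)^2-B_1,\qquad u(g_2)=A_2(z-1)^2-B_2z^2
\]
has $\mu=4(A_1,A_2,B_1+B_2)$. Positive integers $A_i,B_i$ thus give
proper actions by integral affine transformations.

\section*{Appendix. Proof of Lemma~\ref{lem:opposite}}

Suppose first that $\alpha(g)=0$ for some $g\ne1$. Then $u(g)$ lies in
$(\vo g)^\perp$, which is the image of $g-1$. So $\rho(g)$ fixes a point.
As $g$ has infinite order, the action is not proper. It remains to
exclude a pair of elements with invariants of opposite signs.

\medskip\noindent{\em Reduction to hyperbolic elements.}
Let $g$ be parabolic with $\alpha(g)\ne0$. We find a hyperbolic element
whose invariant has the same sign. After inverting $g$ if necessary,
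choose a chart in which $g(z)=z+1$. Then $\alpha(g)$ is $-2$ times the
coefficient of $z^2$ in $u(g)$. Choose $h\in\Gamma_0$ not fixing
$\infty$, and write $h(z)=\beta-\delta/(z-\tau)$. The fixed points of
$g^nh$ solve
\[
(z-\tau)(n+\beta-z)=\delta .
\]
So for large $n$ this element is hyperbolic, with repelling point
$\xi_n=O(1)$ and attracting point $\eta_n=n+O(1)$. For fixed
$q=a+bz+cz^2$, formula \eqref{eq:pairing} gives
\[
(g^kq)\cdot\e(\xi_n,\eta_n)=q\cdot\e(\xi_n-k,\eta_n-k)
=-2c\,\frac{k(n-k)}n+O(1),
\]
uniformly for $0\le k\le n$. Since
$u(g^nh)=\sum_{k=0}^{n-1}g^ku(g)+g^nu(h)$, we conclude that
\[
\alpha(g^nh)=\tfrac16\,\alpha(g)\,n^2+O(n).
\]
For large $n$ this has the sign of $\alpha(g)$.

\medskip\noindent{\em Two hyperbolic elements.}
Let $g,h$ be hyperbolic with $\alpha(g)>0>\alpha(h)$. Inverting $h$ if
necessary, assume $g^+\ne h^+$. Choose a chart in which $g(z)=\lambda z$
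with $\lambda>1$. By \eqref{eq:charts}, after a change of origin in $\E$,
\[
\rho(g)(a,b,c)=(\lambda a,\ b+\alpha(g),\ c/\lambda).
\]
Let $P_g\subset\E$ be the invariant plane $c=0$. It is parallel to the
space of fields vanishing at $g^+$. Define $P_h$ in the same way. These
planes meet in a line
\[
\ell(t)=p+t\,\e(h^+,g^+).
\]
In our chart $\e(h^+,g^+)=z-h^+$, so the coordinates of $\ell(t)$ are
$(O(t),\,t+O(1),\,0)$. Hence, with $m=\lfloor t/\alpha(g)\rfloor$, the
point $\rho(g^{-m})\ell(t)$ stays bounded as $t\to+\infty$.

Since $\e(h^+,g^+)=-\e(g^+,h^+)$, the coordinates of $\ell(t)$ adapted to
$h$ are $(O(t),\,-t+O(1),\,0)$. As $\alpha(h)<0$, the point
$\rho(h^{-n})\ell(t)$ also stays bounded, with
$n=\lfloor t/|\alpha(h)|\rfloor$.

Thus one compact set $K$ meets $\rho(h^{-n}g^m)K$ for all $t\geq0$.
Nontrivial powers of $g$ have positive invariant and those of $h$ have
negative invariant, so $\langle g\rangle\cap\langle h\rangle=\{1\}$. The
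elements $h^{-n}g^m$ are therefore infinite in number, and the action is
not proper.\qed

\end{document}
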